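# Structure Factor of a Relaxor Ferroelectric beyond the Onsager Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the classical structure factor of a uniaxial anharmonic crystal with unscreened dipolar forces and Gaussian random fields of variance $\Delta^2$, in two regimes and without a closure approximation. Above a temperature that does not depend on $\Delta$, it is exactly a Lorentzian plus a squared Lorentzian, with a renormalized stiffness and disorder strength that are continuous at the zone center. When the pure crystal is ferroelectric and $\epsilon=T+\Delta^2$ is small, it is an expression of the same form plus a ferroelectric peak that carries almost all of the intensity. This second result holds with error $e^{-c/\epsilon}$ on all length scales up to $e^{c/\epsilon}$, and hence to every order in $\epsilon$. It shows that the unpolarized Onsager solution misses the equilibrium structure factor already at leading order.

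## I. INTRODUCTION

The perovskite PbMg$_{1/3}$Nb$_{2/3}$O$_3$ (PMN) is highly polarizable but develops no macroscopic polarization on cooling. Its clearest static signature is strong, anisotropic diffuse scattering near the Bragg positions [1]. Guzmán-Verri and Varma [2] attributed this to an anharmonic polar mode, dipolar forces and quenched random fields, and solved the resulting model in Onsager's cavity approximation. In the classical limit, and in the notation of Sec. II, their unpolarized solution is

$$S_q=\frac{T}{r+K_q}+\frac{\Delta^2}{(r+K_q)^2},\qquad r=\kappa-v_0^\perp+3\gamma\int_q S_q .\tag{1}$$

The stiffness $r$ stays positive down to $T=0$ for any $\Delta>0$. A variational treatment [3] also gives a polarized branch, which has the lower variational free energy at weak disorder. The method was later extended to cubic symmetry [4]. All of these works replace the crystal by a Gaussian one, with no estimate of the error.

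Rigorous low-temperature results are available for other interactions. Order at weak disorder is proved in three dimensions for the nearest-neighbor Ising model [5,6], its continuous-spin version [7], and summable ferromagnetic power laws [8]. These proofs do not cover the dipolar force, which changes sign and is not absolutely summable. For that force there are domain arguments of the Imry–Ma type [9,10].

Here we derive the exact form of $S_q$ at high temperature for any disorder strength (Theorem 1). We also obtain $S_q$ to exponential accuracy at low temperature and weak disorder (Theorem 2). Neither the dipolar force nor the anharmonicity is assumed to be weak.

Several tools are borrowed. The auxiliary field that convexifies a double well is that of Bauerschmidt and Bodineau [11]. The dynamical representation of the response follows Helffer and Sjöstrand, and Naddaf and Spencer [12]; convex models with random fields are studied in Ref. [13]. The coarse graining of domains is due to Fisher, Fröhlich and Spencer [14], and reversing the random field inside them to Ding and Zhuang [6]. The main new step is a lower bound on the free energy of an arbitrary domain pattern in the presence of the dipolar force. It combines a transport inequality with a trace-norm estimate.

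## II. MODEL HAMILTONIAN

Let $u_x$ be the polar displacement along $z$ in cell $x$ of a periodic cubic lattice $\Lambda$, with side $L=2^J$ and $N=L^3$ cells. We work in the classical limit, set $k_B$ and the lattice constant to one, and write $\beta=1/T$. The configurational energy of Ref. [2] is

$$H=\sum_x\Big[\frac\kappa2u_x^2+\frac\gamma4u_x^4-h_xu_x\Big]-\frac12\sum_{x,y}v_{xy}u_xu_y ,\tag{2}$$

with $\gamma>0$. As in Ref. [3], the $h_x$ are independent Gaussian variables with zero mean and variance $\Delta^2$. The coupling $v$ contains the dipolar interaction and any short-range harmonic forces.

Let $v_0^\perp$ be the limit of $v_q$ as $q\to0$ perpendicular to $z$. Put $K_q=v_0^\perp-v_q$ for $q\ne0$, and $K_0=0$, which describes a short-circuited crystal. Then

$$H=\sum_xW(u_x)+\tfrac12(u,Ku)-(h,u),\qquad W(u)=\frac{\kappa-v_0^\perp}{2}u^2+\frac\gamma4u^4 .\tag{3}$$

We assume that $K_q$ is real and even. With $\hat q^2=\sum_a(2-2\cos q_a)$, we require:

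- **(K1)** $c_0\hat q^2\le K_q\le K_*$ for some $c_0>0$.
- **(K2)** $K_q$ is $C^4$ for $q\neq0$, with $|\partial^\alpha K_q|\le C|q|^{-|\alpha|}$ for $|\alpha|\le4$.
- **(K3)** $K_q-g\cos^2\theta_q\to0$ as $q\to0$, where $\theta_q$ is the angle between $q$ and $z$.

Condition (K1) says that the zone center is the only soft point, which is the situation considered in Ref. [2]. The long-wavelength dispersion used there has the form (K3) with $g=4\pi ne^{*2}$. An example valid over the whole zone is $K_q=c_0\hat q^2+g(2-2\cos q_z)/\hat q^2$.

Brackets denote thermal averages, a bar denotes the disorder average, and $\int_q$ is the normalized integral over the Brillouin zone. The structure factor $S_q$ is the Fourier transform of $\mathcal C(R)=\overline{\langle u_0u_R\rangle}$. It splits as

$$S_q=Np^2\delta_{q,0}+T\chi_q+S_q^{\rm dis}.\tag{4}$$

Here $p=\overline{\langle u_x\rangle}$, $\chi_q$ is the transform of the disorder average of $\chi_{xy}=\partial\langle u_x\rangle/\partial h_y$, and $S^{\rm dis}_q$ is the transform of the disorder covariance of $\langle u_x\rangle$.

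## III. SOLUTION BY CONVEXITY

### A. Susceptibility and diffuse scattering

We first replace $W$ by a potential $U$, which is either $W$ itself or the one-well potential of Sec. III C. Define

$$\psi(b)=T\ln\int du\,e^{-\beta[U(u)+K_*u^2/2-bu]} .$$

In this single-cell measure, $\psi'$ is the mean of $u$ and $T\psi''>0$ is its variance. Both choices of $U$ are bounded perturbations of uniformly convex functions. The central moments are therefore bounded uniformly in $b$, and so are $\psi''$ and $\psi'''$. We assume

$$\rho\equiv K_*\sup_b\psi''(b)<1 .\tag{5}$$

The operator $Q=K_*-K$ obeys $0\le Q\le K_*$. Decouple $e^{\beta(u,Qu)/2}$ by a Gaussian field $\phi$ of covariance $TQ$. Given $\phi$, the $u_x$ are independent, with means $\psi'(h_x+\phi_x)$. The marginal law of $\phi$ is invariant under the Langevin equation

$$d\phi=[-\phi+Q\psi'(h+\phi)]\,dt+\sqrt{2T}\,Q^{1/2}dB .$$

Its stationary solution satisfies

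$$\phi=Q^{1/2}\eta+\mathcal GQ\psi'(h+\phi),\qquad(\mathcal GF)(t)=\int_0^\infty e^{-t'}F(t-t')\,dt',\tag{6}$$

where the $\eta_x(t)$ are independent stationary Ornstein–Uhlenbeck processes of variance $T$. By (5), the right side is a mean-square contraction with constant $\rho$. The solution is therefore unique, and $\langle u_x\rangle=\mathbb E_\eta\psi'(h_x+\phi_x)$.

Let $\mathcal H$ be the space of square-integrable functions of $(h,\eta)$, with norm $\|\cdot\|$ and expectation $\mathbb E$. We identify a space-time covariant field with its value at $x=0$, $t=0$. Lattice translations act unitarily on $\mathcal H$, so $Q$ acts on the component of wave vector $k$ as $Q_k$. Also $\|\mathcal G\|\le1$.

Put $a=\psi''(h_0+\phi_0)$ and differentiate (6) with respect to $h$ in the direction $e^{iq\cdot x}$. The response of $\psi'(h_x+\phi_x)$ is $e^{iq\cdot x}$ times a covariant field $y_q$, which solves

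$$y_q=a\,(1+\mathcal GQ^{(q)}y_q).\tag{7}$$

Here $Q^{(q)}$ is the multiplier $Q_{k+q}$, and

$$\sum_x\chi_{0x}e^{iq\cdot x}=\mathbb E_\eta y_q,\qquad\chi_q=\mathbb Ey_q .$$

Equation (7) bounds $\chi_q$ from above. The thermal covariance of $u$ dominates its average conditional covariance given $\phi$, which bounds $\chi_q$ from below. Together,

$$\mathbb Ea\le\chi_q\le\frac{\sup\psi''}{1-\rho}.\tag{8}$$

We now separate the mean from the fluctuation, as in the usual definition of a self-energy. With $P=1-\mathbb E$, we have $\mathcal GQ^{(q)}y_q=Q_q\chi_q+\mathcal GQ^{(q)}Py_q$. Hence

$$y_q=(1+Q_q\chi_q)\,z_q,\qquad z_q=\sum_{n\ge0}\big(a\mathcal GQ^{(q)}P\big)^na .\tag{9}$$

The operator in parentheses has norm at most $\rho$. Taking the expectation of (9) gives

$$\chi_q=\frac1{r_q+K_q},\qquad r_q=\frac1{\mathbb Ez_q}-K_* .\tag{10}$$

To obtain $S_q^{\rm dis}$, let $F=\sum_xe^{iq\cdot x}\langle u_x\rangle$, whose disorder variance is $NS_q^{\rm dis}$. Since $\chi_{xy}$ is symmetric, $\partial F/\partial h_y$ is $e^{iq\cdot y}$ times a translate of $\chi_q\Psi_q$, where

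$$\Psi_q=\mathbb E_\eta z_q/\mathbb Ez_q .$$

Denote by a superscript $(n)$ the part of total degree $n$ in the Hermite expansion in $h$. That expansion gives

$${\rm Var}\,F=\Delta^2\sum_y\sum_{n\ge0}\frac{\|(\partial_yF)^{(n)}\|^2}{n+1}.$$

Because $\Psi_q^{(0)}=1$, we find

$$S_q^{\rm dis}=D_q\chi_q^2,\qquad D_q=\Delta^2\Big[1+\sum_{n\ge1}\frac{\|\Psi_q^{(n)}\|^2}{n+1}\Big].\tag{11}$$

### B. Thermodynamic limit and continuity at the zone center

Equations (10) and (11) are informative only if $r_q$ and $D_q$ do not inherit the directional singularity of $K_q$. We now show that they do not.

Realize all the lattices as centered cubes in $\mathbb Z^3$, with common variables $(h_x,\eta_x)$. Let $\omega$ be bounded on the zone and continuous for $k\ne0$. Let $q_L\to q$ be allowed wave vectors, and let $F_L\to F$ in $\mathcal H$ with $\mathbb EF_L=0$. We claim that the multiplier $\omega(k+q_L)$ applied to $F_L$ converges, to a limit that depends only on $\omega$, $q$ and $F$.

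The multipliers are uniformly bounded, so it suffices to treat a fixed mean-zero $F$ that depends on a cube of side $\ell$. Such an $F$ is orthogonal to all but $(2\ell)^3$ of its translates. Its spectral weight at each $k$ is thus at most $(2\ell)^3\|F\|^2/N$. For any trigonometric polynomial $\varpi$, convergence of Riemann sums gives

$$\limsup_{L\to\infty}\big\|[\omega(k+q_L)-\varpi(k)]F\big\|^2\le(2\ell)^3\|F\|^2\int_k|\omega(k+q)-\varpi(k)|^2 .$$

The right side can be made arbitrarily small, and $\varpi F$ is independent of $L$ for large $L$. This proves the claim.

Apply the claim first to the iteration of (6). The function $\psi'$ is Lipschitz, $Q$ multiplies constants by $K_*$, and the contraction is uniform in $L$. Hence $\phi$, $p$ and $a$ converge. Since $a$ is bounded, the claim then gives the convergence of every term in (9), and that series converges uniformly.

Thus $z_{q_L}$ has a limit that depends only on $q=\lim q_L$. This holds for every sequence $q_L$, so the convergence is uniform and the limit is continuous on the whole zone, including $q=0$. By (8) and (9), $\mathbb Ez_q=\chi_q/(1+Q_q\chi_q)$ stays away from zero. Letting $q\to0$ perpendicular to $z$ in (8) and (10) shows that $r_0>0$. We have proved the following.

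**Theorem 1.** *If (5) holds, then for every $\Delta$ the thermodynamic limit of the structure factor exists and equals*

$$S_q=(2\pi)^3p^2\delta(q)+\frac{T}{r_q+K_q}+\frac{D_q}{(r_q+K_q)^2}.\tag{12}$$

*The functions $r_q$ and $D_q$, given by (9)–(11), are continuous on the whole Brillouin zone. They satisfy $r_0>0$ and $D_q\ge\Delta^2$, and $r_q+K_q$ is bounded away from zero. For $U=W$, symmetry gives $p=0$.*

### C. Weak disorder and low temperature

Now let $\kappa<v_0^\perp$, where (5) fails for $W$ at low temperature. Up to a constant,

$$W=\frac\gamma4(u^2-u_0^2)^2,\qquad u_0^2=(v_0^\perp-\kappa)/\gamma .$$

We take $\epsilon=T+\Delta^2$ small. The positive constants $c$ and $C$ depend only on $K$, $\kappa-v_0^\perp$ and $\gamma$, and may change from line to line. We assume $\Delta>0$; for $\Delta=0$ the disorder estimates are not needed.

**1. A one-well crystal.** Set $u_1=0.9\,u_0$ and $m=\gamma u_0^2/5$. Define $\tilde W=W$ on $[u_1,\infty)$, and

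$$\tilde W(w)=W(u_1)+W'(u_1)(w-u_1)+\tfrac m2(w-u_1)^2\qquad(w<u_1).$$

Then $\tilde W''\ge m$. Moreover $\tilde W\le W$ for $w\ge0$, because

$$W(w)-W(u_1)-W'(u_1)(w-u_1)=\tfrac\gamma4(w-u_1)^2(w^2+2u_1w+3u_1^2-2u_0^2).$$

Let $\tilde Z(h)$ be the partition function with $\tilde W$ in place of $W$, and let $f(h)=T\ln\tilde Z(h)$. In steps 1–4, thermal averages and $p$ refer to this crystal.

The Brascamp–Lieb inequality [15] states that ${\rm Var}\,O\le(T/m)\langle|\nabla O|^2\rangle$ whenever the Hessian of the energy is at least $m$. Hence the thermal covariance is at most $T/m$ in any field. It follows that $\xi(h)=\langle w\rangle_h-p$ is Lipschitz in $h$ with constant $1/m$. Gaussian concentration then gives

$$\overline{e^{(j,\xi)}}\le e^{\Delta^2|j|^2/2m^2}\quad\text{for every vector }j .$$

For a matrix $A\ge0$, linearize $(\xi,A\xi)$ with an auxiliary Gaussian vector, as in Ref. [16]. The last bound and a Gaussian integral yield

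$$\overline{e^{\alpha(\xi,A\xi)}}\le e^{2\alpha\Delta^2{\rm Tr}A/m^2},\qquad0\le\alpha\le\frac{m^2}{4\Delta^2\|A\|}.\tag{13}$$

Combining the thermal and disorder bounds, $w_x-p$ is sub-Gaussian with variance parameter $C\epsilon$. Integration by parts gives $\overline{\langle\tilde W'(w_x)\rangle}=0$, so

$$|\tilde W'(p)|\le C[1+\max(p,0)^2]\,\epsilon^{1/2}.$$

Therefore $p=u_0+O(\epsilon^{1/2})$.

The difference $W-\tilde W$ vanishes above $u_1$ and is bounded in modulus by $C(1+w^4)$. Let $Z$ be the partition function of the true crystal. Jensen's inequality gives

$$T\,\overline{\ln Z}\ge\bar f-\sum_x\overline{\langle(W-\tilde W)(w_x)\rangle}\ge\bar f-CNe^{-c/\epsilon}.\tag{14}$$

Steps 2–4 prove a matching upper bound.

**2. A trace-norm estimate.** Let $s_x=\pm1$ be a domain pattern, also viewed as a multiplication operator. Let $|\partial s|$ be the number of nearest-neighbor bonds across which it changes sign. We show that

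$$\|sKs-K\|_1=\|[K,s]\|_1\le C|\partial s| ,\tag{15}$$

where $\|\cdot\|_1$ is the trace norm.

Split $K$ by a smooth partition of unity into shells $|q|\sim1/\ell$, with $\ell=1,2,4,\dots$ and $\ell\le CL$. Write each piece as $XY$. Here $X$ is the piece itself, and $Y$ is a smooth bump equal to one on its support. By (K2), the kernels of both are bounded by $C\ell^{-3}(1+|x|/\ell)^{-4}$.

Let $d_b(y)$ count the sites $x$ within distance $b$ of $y$ for which $s_x\ne s_y$. At most $Cb^3|\partial s|$ sites have $d_b(y)>0$, and $\sum_yd_b(y)\le Cb^4|\partial s|$. The Cauchy–Schwarz inequality gives

$$\sum_yd_b(y)^{1/2}\le Cb^{7/2}|\partial s| .$$

Expanding $X[Y,s]$ into rank-one operators, we obtain

$$\|X[Y,s]\|_1\le\sum_y\|X(\cdot,y)\|_2\,\|[Y,s](y,\cdot)\|_2\le C\ell^{-9/2}\sum_{k\ge0}2^{-4k}\sum_yd_{2^k\ell}(y)^{1/2}\le\frac C\ell|\partial s| .$$

The term $[X,s]Y$ obeys the same bound. Summing over $\ell$ proves (15).

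**3. Free energy of a domain pattern.** Write $u=sw$ with $w\ge0$. Replace $W$ by $\tilde W$ and extend the integral to all real $w$. Both operations increase the weight, so

$$Z\le\sum_s\tilde Z_s,\qquad\tilde Z_s=\tilde Z(sh)\,\big\langle e^{-\beta(w,Bw)/2}\big\rangle_{sh},\qquad B=sKs-K .$$

The one-well energy has Hessian at least $A=m+K$. The transport inequality [17] therefore applies: $T$ times the relative entropy of any measure with respect to the Gibbs measure is at least the minimal cost $\frac12(\delta,A\delta)$ of transporting one to the other. Inserting this in the Gibbs variational principle gives

$$-T\ln\big\langle e^{-\beta(w,Bw)/2}\big\rangle\ge\tfrac12\Big\langle\min_\delta\big[(w+\delta,B(w+\delta))+(\delta,A\delta)\big]\Big\rangle=\tfrac12\langle(w,Mw)\rangle .$$

The minimum exists because $A+B=m+sKs>0$. It is described by the symmetric matrix

$$M=A(A+B)^{-1}B .$$

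Let $\mathcal E=(s,Ks)$, so that $\mathcal E\ge4c_0|\partial s|$ by (K1). Let $\mathbf 1$ be the constant vector. Using $K\mathbf 1=0$ and (15), we have

$$(\mathbf 1,M\mathbf 1)=\Big(s,\frac{mK}{m+K}s\Big)\ge c\,\mathcal E,\qquad|M\mathbf 1|^2\le C\mathcal E,\qquad\|M\|\le C,\qquad\|M\|_1\le C\mathcal E .$$

The covariance bound then gives

$$\langle(w,Mw)\rangle\ge p^2(\mathbf 1,M\mathbf 1)-2p|(M\mathbf 1,\xi)|-(\xi,|M|\xi)-CT\mathcal E .$$

For nonconstant $s$, bound the second term by $\sigma\mathcal E+p^2(M\mathbf 1,\xi)^2/(\sigma\mathcal E)$, with a small fixed $\sigma$. For constant $s$ we have $M=0$. In both cases, for some $c_1>0$,

$$T\ln\tilde Z_s\le f(sh)-3c_1\mathcal E+\big(\xi(sh),M_s\xi(sh)\big).\tag{16}$$

The matrix $M_s\ge0$ does not depend on $h$. It satisfies $\|M_s\|\le C$ and ${\rm Tr}M_s\le C\mathcal E$.

**4. Sum over patterns.** Equation (16) gives $T\ln Z\le f(h)+I_1+I_2+I_3$, where

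$$\begin{aligned}I_1&=T\ln\sum_se^{-\beta c_1\mathcal E},\\ I_2&=\max_s\big[(\xi(sh),M_s\xi(sh))-c_1\mathcal E\big],\\ I_3&=\max_s\big[f(sh)-f(h)-c_1\mathcal E\big].\end{aligned}$$

The walls determine $s$ up to a sign, so

$$\sum_se^{-\alpha|\partial s|}\le2\exp(3Ne^{-\alpha}).\tag{17}$$

Hence $I_1\le C+CNe^{-c/T}$.

For $I_2$, note that $sh$ has the same law as $h$ for each fixed $s$. Use (13) with $\alpha=c/\Delta^2$, the general bound $\overline{\max_iX_i}\le\ln\sum_i\overline{e^{X_i}}$, and (17). This gives $\overline{I_2}\le C+CNe^{-c/\Delta^2}$.

For $I_3$, suppose that $s$ and $s'$ differ on a set of $n$ sites. Averaged over the fields on that set, $f(sh)$ and $f(s'h)$ are equal. The Maurey–Pisier inequality [18] reads

$$\overline{e^{\nu(F-\bar F)}}\le\overline{e^{\pi^2\nu^2\Delta^2|\nabla F|^2/8}} .$$

Apply it to the fields on the set, with the others held fixed, and then average over the others. Since $\nabla f=p+\xi$, Eq. (13) and the Cauchy–Schwarz inequality give

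$$\overline{e^{\nu[f(sh)-f(s'h)]}}\le e^{C_1\nu^2\Delta^2n},\qquad0\le\nu\le c/\Delta^2 .\tag{18}$$

Let $s^k$ be the majority sign of $s$ in dyadic cubes of side $2^k$, with ties counted as $+$. Thus $s^0=s$, and $s^J$ is constant. For a pattern that is constant on such cubes, let $n_k$ count the adjacent pairs of cubes with opposite signs.

In a box with sides between $\ell$ and $2\ell$, the minority sign occupies at most $C\ell$ times as many sites as there are wall bonds in the box. Apply this isoperimetric inequality to single cubes and to adjacent pairs of cubes. It gives

$$\#\{x:s_x^k\ne s_x^{k+1}\}\le C2^k|\partial s|,\qquad n_k(s^k)\le C4^{-k}|\partial s| .\tag{19}$$

Fix a small $\sigma>0$, and put $\nu_k=\sigma8^{-k/2}/\Delta^2$ and $\alpha=\sigma^2/\Delta^2$. Define

$$\Gamma_k=\max_{s',s''}\Big\{\nu_k[f(s'h)-f(s''h)]-C_1\nu_k^2\Delta^2\,\#\{s'\ne s''\}-\alpha\,[n_k(s')+n_{k+1}(s'')]\Big\}.$$

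The maximum is over patterns $s'$ and $s''$ that are constant on cubes of side $2^k$ and $2^{k+1}$, respectively. By (18), and by (17) on the coarse lattices,

$$\overline{\Gamma_k}\le\ln4+6N8^{-k}e^{-\alpha}.$$

By (19), every $s$ satisfies

$$f(s^kh)-f(s^{k+1}h)\le\Gamma_k/\nu_k+C\sigma2^{-k/2}|\partial s| .$$

Sum over $k<J$, choosing $\sigma$ so small that the last terms add up to at most $c_1\mathcal E$. The remaining difference $f(s^Jh)-f(h)$ is at most $|f(-h)-f(h)|$. Its mean is at most $C\sqrt N$ by the Gaussian Poincaré inequality. Hence $\overline{I_3}\le C\sqrt N+CNe^{-c/\Delta^2}$.

Define $\Phi=T\,\overline{\ln Z}/N$ and $\tilde\Phi=\bar f/N$. The three estimates and (14) give

$$|\Phi-\tilde\Phi|\le\delta_L\equiv Ce^{-c_2/\epsilon}+CN^{-1/2}\tag{20}$$

for some $c_2>0$.

**5. Correlation functions.** Add a term $\lambda O_R$ to both Hamiltonians, where

$$O_0=\tfrac12\sum_xu_x^2,\qquad O_R=\tfrac12\sum_x(u_x-u_{x+R})^2\quad(R\neq0).$$

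Equation (20) holds uniformly for $|\lambda|\le c/(1+|R|^2)$, as we now check.

For $R=0$, both potentials change by the same quadratic term. The one-well potential stays uniformly convex, and its minimum stays a fixed distance above $u_1$.

For $R\ne0$, $K_q$ changes by $\lambda(2-2\cos q\cdot R)$. This vanishes at $q=0$ and has modulus at most $|\lambda||R|^2\hat q^2$, so (K1) persists with slightly different constants. The left side of (15) grows by at most $C|\lambda||R||\partial s|$. No other property of $K$ entered steps 1, 3 and 4.

The function $\Phi(\lambda)$ is convex. The Brascamp–Lieb inequality gives $0\le\tilde\Phi''(\lambda)\le C$. Comparing difference quotients on both sides of $\lambda=0$, we obtain

$$|\Phi'(0)-\tilde\Phi'(0)|\le C\lambda+2\delta_L/\lambda$$

for every admissible $\lambda>0$. Here $-\Phi'(0)$ equals $\mathcal C(0)/2$ for $R=0$, and $\mathcal C(0)-\mathcal C(R)$ otherwise.

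Take $\lambda=e^{-c_2/2\epsilon}$ and let $L\to\infty$. The correlation functions of the two crystals then differ by at most $Ce^{-c_2/2\epsilon}$ for all $|R|\le e^{c_2/8\epsilon}$. The sum of these differences is at most $Ce^{-c_2/8\epsilon}$.

**6. The coefficients.** For $U=\tilde W$ we have $\rho\le K_*/(m+K_*)<1$ at every temperature, so Theorem 1 applies.

Let $w(b)$ minimize $\tilde W(w)+K_*w^2/2-bw$. Uniform convexity gives $|\psi'(b)-w(b)|\le CT^{1/2}$. For $b=h_0+\phi_0$, the quantity $\psi'(b)$ is a conditional mean of $w_0$. Step 1 therefore gives $\|w(b)-u_0\|=O(\epsilon^{1/2})$.

By Laplace's method, $a$ tends in probability to the constant

$$a_0=(2\gamma u_0^2+K_*)^{-1}$$

as $\epsilon\to0$, uniformly in $L$. Since $a$ is bounded, it also converges in $\mathcal H$. Because $Pa_0=0$, Eq. (9) gives

$$\|z_q-a_0\|\le\frac{\|a-a_0\|}{1-\rho}\to0 .$$

Equations (10) and (11) now determine the limits of $r_q$ and $D_q$. This completes the proof of our second result.

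**Theorem 2.** *Let $\kappa<v_0^\perp$. There are $c,\epsilon_0>0$ such that, for $\epsilon=T+\Delta^2<\epsilon_0$, the equilibrium correlation function of (2) satisfies*

$$\limsup_{L\to\infty}\sum_{|R|\le e^{c/\epsilon}}\left|\,\mathcal C(R)-p^2-\int_qe^{iq\cdot R}\Big[\frac{T}{r_q+K_q}+\frac{D_q}{(r_q+K_q)^2}\Big]\right|\le e^{-c/\epsilon}.\tag{21}$$

*Here $p$, $r_q$ and $D_q$ are those of Theorem 1 for $U=\tilde W$. As $\epsilon\to0$, uniformly in $q$,*

$$p=u_0+O(\epsilon^{1/2}),\qquad r_q\to2(v_0^\perp-\kappa),\qquad D_q/\Delta^2\to1 .\tag{22}$$

## IV. RESULTS

We first locate the regime in which Theorem 1 applies to the true potential. By the GHS inequality for quartic potentials [19], $\psi''$ is largest at $b=0$. Condition (5) thus reads $\beta K_*\langle u^2\rangle_0<1$, where the average is over a single oscillator with potential $W+K_*u^2/2$. The left side is $O(T^{-1/2})$ at high temperature and does not involve $\Delta$. For $\kappa>v_0^\perp$ the condition holds at every temperature.

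In this regime, (K3) and (12) give the exact long-wavelength line shape

$$S_q=\frac{T}{r_0+g\cos^2\theta_q}+\frac{D_0}{(r_0+g\cos^2\theta_q)^2}+o(1),\qquad q\to0 .\tag{23}$$

The angular form of Eq. (1) therefore survives anharmonicity of any strength allowed by (5), as a formal self-energy argument would suggest. The coefficient $g$ is not renormalized.

The bound $D_q\ge\Delta^2$ is the Schwartz–Soffer inequality [20]. Equation (11) gives the excess exactly, and Theorem 1 shows that it is finite and independent of direction at $q=0$. A fit of diffuse scattering to (23) thus measures $D_0$, which is an upper bound on the microscopic variance $\Delta^2$.

The singularity in (23) fixes the correlations at large distances. Put $\varepsilon_L=1+g/r_0$, and use

$$\frac1{r_0+g\cos^2\theta_q}=\frac1{r_0}-\frac g{r_0^2}\,\frac{q_z^2}{q_\perp^2+\varepsilon_Lq_z^2}.$$

Fourier transformation gives

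$$\mathcal C(R)\simeq\Big(T-D_0\frac{\partial}{\partial r_0}\Big)\left[\frac{g}{4\pi r_0^2}\,\frac{2R_z^2-\varepsilon_LR_\perp^2}{(R_z^2+\varepsilon_LR_\perp^2)^{5/2}}\right].\tag{24}$$

This holds after smooth averaging over regions of size proportional to $|R|$, as $|R|\to\infty$. For $r_0\ll g$, the disorder term is positive and proportional to $r_0^{-3}$ along $z$. In the transverse plane it is negative and proportional to $r_0^{-3/2}$. These are the powers found in Ref. [2], and (24) supplies all intermediate directions.

We turn to weak disorder. Consider a resolution function whose Fourier coefficients are bounded by one and vanish beyond $|R|=e^{c/\epsilon}$. By (21), the true structure factor and (12) differ by at most $e^{-c/\epsilon}$ at every $q$ once both are convolved with it. At this exponentially fine resolution the crystal shows a ferroelectric peak of weight $p^2$, on top of diffuse scattering of order $\epsilon$.

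Equation (1) behaves differently. Its self-consistency condition requires $\int_qS_q=(u_0^2+r/\gamma)/3$, while $\int_qS_q\le T/r+\Delta^2/r^2$. Hence $r\to0$ as $\epsilon\to0$. The leading terms compare as follows.

| Quantity as $\epsilon\to0$ | Unpolarized Onsager solution | Exact equilibrium |
|---|---|---|
| Total intensity $\mathcal C(0)$ | $u_0^2/3$ | $u_0^2$ |
| $\mathcal C(R)$ for $\lvert R\rvert\le e^{c/\epsilon}$ | at most $u_0^2/3$ | $u_0^2$ |
| Stiffness in the diffuse terms | $0$ | $2(v_0^\perp-\kappa)$ |

At fixed $q\ne0$, Eq. (1) overestimates the disorder-induced diffuse intensity by the factor $[1+2(v_0^\perp-\kappa)/K_q]^2$. This factor diverges as $q\to0$ in the transverse plane. The limits (22) agree instead with the polarized variational branch of Ref. [3]. Theorem 2 proves that this branch gives the correct leading term, and determines every higher order through (9)–(11).

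The same estimates control the response to a uniform field $E$. The lower bound (14) holds unchanged for $0\le E\le1$, and convexity gives $\tilde\Phi(E)-\tilde\Phi(0)\ge pE$. Using (20) and the convexity of $\Phi$, the true polarization satisfies

$$\Phi'(E)\ge\frac{\Phi(E)-\Phi(0)}E\ge p-\frac{2\delta_L}E .$$

It is also increasing in $E$. After decreasing $c$ if necessary, any field $E\ge e^{-c/\epsilon}$ therefore polarizes the infinite crystal to at least $p-e^{-c/\epsilon}$.

## V. CONCLUSIONS

We have replaced the self-consistent structure factor of the dipolar random-field model by an exact expression at high temperature, and by an expression with exponentially small error at low temperature and weak disorder. The Lorentzian plus squared-Lorentzian form holds in both regimes, with renormalized coefficients. In the second regime the equilibrium crystal is polarized over exponentially large distances, and the unpolarized solution does not describe it.

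We have not proved that the peak in Theorem 2 is a strict delta function at zero field. Our estimates control the total density of domain walls, and so do not decide whether order persists beyond $e^{c/\epsilon}$. Strong disorder at low temperature, quantum fluctuations, cubic symmetry and the lifetime of metastable states also lie outside the present results.
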